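\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\begin{center}
{\LARGE\bf On the Completeness of the Darboux--B\"acklund Transformation for Optical Solitons with Resonant and Nonresonant Nonlinearity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}

Light in a Kerr medium with resonant impurities obeys an NLS equation coupled to the Bloch equations for polarization and population difference. The Darboux--B\"acklund transformation is known to produce $N$-soliton solutions of this system. We prove that it produces all exponentially localized solutions. If a smooth bounded solution is exponentially localized at just two propagation distances, on a zero or a plane-wave background, then between them it is a finite Darboux transform of that background. Nothing is assumed about the spectrum, the decay in between, or the state of the atoms at infinity. At the second distance a single finite moment suffices. On the zero background we find the threshold of decay: the rate $\exp(-|x|/\log^{\sigma}|x|)$ forces an $N$-soliton if and only if $\sigma\le1$.

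\medskip
PACS Number(s): 02.30.Ik, 42.50.Md, 42.65.Tg.

\section{Introduction}

A medium with both a Kerr nonlinearity and resonant two-level atoms can support solitons \cite{DV,MM}. For a beam scanned over its surface, the scaled field $e$, polarization $\rho$ and population difference $n$ satisfy
\begin{equation}
\begin{gathered}
e_z-v_0e_x+ie_{xx}+2i\beta^2|e|^2e=-\rho,\\
-v_0\rho_x+i\delta\rho=en,\qquad v_0n_x=\tfrac12(e\bar\rho+\bar e\rho).
\end{gathered}
\end{equation}
The sign of $\rho$ in the first equation is a convention, since $(\rho,n)\to(-\rho,-n)$ reverses it. We consider the integrable case $v_0=1/(2\beta)$, $\beta>0$. Putting $q=\beta e$, $\omega=-\beta\delta$ and renaming $x+v_0z$ as $x$, we obtain the NLS--Maxwell--Bloch system
\begin{equation}\label{sys}
q_z+iq_{xx}+2i|q|^2q=-\beta\rho,\qquad
\rho_x=-2i\omega\rho-2qn,\qquad n_x=q\bar\rho+\bar q\rho .
\end{equation}
The quantity $n^2+|\rho|^2$ does not depend on $x$. Throughout, a \emph{solution} is a smooth solution with the usual normalization $n^2+|\rho|^2=1$.

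The system is the compatibility condition of $\Psi_x=U\Psi$, $\Psi_z=V\Psi$, with
\begin{equation}\label{lax}
\begin{gathered}
U=-i\zeta\sigma_3+Q,\qquad V=W+\frac{i\beta M}{2(\zeta-\omega)},\\
W=2i\zeta^2\sigma_3-2\zeta Q+i\sigma_3(Q^2-Q_x),\\
Q=\begin{pmatrix}0&q\\-\bar q&0\end{pmatrix},\qquad
M=\begin{pmatrix}n&\rho\\ \bar\rho&-n\end{pmatrix}.
\end{gathered}
\end{equation}
Both $U$ and $V$ are traceless, and $U(\bar\zeta)^\dagger=-U(\zeta)$, $V(\bar\zeta)^\dagger=-V(\zeta)$. Hence, if $y$ solves the Lax pair at $\zeta$, then $y^\perp=(-\bar y_2,\bar y_1)^T$ solves it at $\bar\zeta$.

Chakraborty and Roy Chowdhury \cite{CR} applied the method of Neugebauer and Meinel \cite{NM} to this pair and obtained $N$-soliton formulae for all three fields. Multisolitons with line broadening are given in \cite{KS}, and determinant formulae for breathers and rogue waves in \cite{HXP,LHP}. For the Maxwell--Bloch equations without the NLS terms, general and multiple-pole solitons are analysed in \cite{Li}. These works construct solutions. They leave open whether other localized solutions exist.

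Two lines of work are close to this question. For the Maxwell--Bloch equations, Zakharov \cite{Z} attributed the slow decay of pulses to the singularity at the resonance. Li and Miller \cite{LM} proved that the field generically ceases to be integrable, for causal solutions whose input has no eigenvalues or spectral singularities. Secondly, there are uniqueness theorems at two times for KdV, NLS and AKNS equations \cite{Zh,EKPV,AR}, some of them proved by showing that the reflection coefficient vanishes. They require faster than exponential decay, so that solitons are excluded, and they conclude that the solution is zero.

Here we show that for (\ref{sys}) exponential decay is already rigid, and that the solutions which remain are exactly those of the Darboux transformation. To our knowledge this converse is new. We cannot assume that the field is integrable between the two distances, so the usual evolution of scattering data is not available. We work instead with the transfer matrix in $z$.

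\section{Darboux--B\"acklund transformation}

\subsection{The $N$-soliton formula}

The material of this subsection is the standard dressing method \cite{ZS,NM,HXP}, in the form that we need.

Let $g(x,z,\zeta)$ be smooth in $(x,z)$ and holomorphic near $\zeta=\omega$ and $\zeta=\infty$, with $g=I+g_1/\zeta+\cdots$ and $g(\bar\zeta)^\dagger g(\zeta)=I$. Suppose that
\[
\tilde U=g_xg^{-1}+gUg^{-1},\qquad \tilde V=g_zg^{-1}+gVg^{-1}
\]
extend holomorphically to $\C\setminus\{\omega\}$. Then they form the Lax pair of a new solution,
\begin{equation}\label{dress}
\tilde q=q+2i(g_1)_{12},\qquad \tilde M=g(\omega)Mg(\omega)^{-1}.
\end{equation}
Indeed, Liouville's theorem gives $\tilde U$ and the pole of $\tilde V$. For the polynomial part of $\tilde V$, note that $\Gamma=W/(2i\zeta^2)$ is determined modulo $\zeta^{-3}$, among traceless series $\sigma_3+O(1/\zeta)$, by
\[
\Gamma_x=[U,\Gamma]+O(\zeta^{-2}),\qquad \Gamma^2=I+O(\zeta^{-3}).
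\]
The series $g\Gamma g^{-1}$ satisfies the same conditions with $\tilde U$ in place of $U$.

Now let $y\neq0$ solve the Lax pair at a point $\zeta_1$ with $\im\zeta_1>0$. An \emph{elementary step} is given by $g=P_1/(\zeta-\bar\zeta_1)$, where
\begin{equation}\label{step}
P_1=(\zeta-\zeta_1)\Pi+(\zeta-\bar\zeta_1)(I-\Pi),\qquad \Pi=yy^\dagger/|y|^2 .
\end{equation}
Differentiating $P_1(\zeta_1)y=0$ and $P_1(\bar\zeta_1)y^\perp=0$ shows that $\tilde U,\tilde V$ have no poles at $\zeta_1,\bar\zeta_1$. So (\ref{dress}) applies, and $\tilde q=q+4(\im\zeta_1)\Pi_{12}$.

The inverse of an elementary step is an elementary step at the same point. For if $y'$ is a solution at $\zeta_1$ independent of $y$, then $P_1(\zeta_1)y'$ solves the new pair and is a nonzero multiple of $y^\perp$. The step built from it is a scalar multiple of $P_1^{-1}$.

An \emph{$N$-fold transform} is the result of $N\ge0$ elementary steps at points $\zeta_1,\dots,\zeta_N$, which may coincide. The product $P=P_N\cdots P_1$ is a monic polynomial of degree $N$. For distinct points it is the matrix of \cite{CR}, and repeated points allow multiple poles. Let $R_{N-1}$ be the coefficient of $\zeta^{N-1}$ in $P_{12}$, and put $\alpha=P_{11}(\omega)$, $\gamma=P_{12}(\omega)$, $\Delta=\prod_j|\omega-\zeta_j|^2$. Then (\ref{dress}) expresses the fields through the seed $(q_*,\rho_*,n_*)$:
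\begin{equation}\label{formula}
\begin{aligned}
q&=q_*+2iR_{N-1},\\
\rho&=\big(\alpha^2\rho_*-\gamma^2\bar\rho_*-2\alpha\gamma n_*\big)/\Delta,\\
n&=\big((|\alpha|^2-|\gamma|^2)n_*+2\re(\alpha\bar\gamma\rho_*)\big)/\Delta .
\end{aligned}
\end{equation}
With $s=\pm1$, the \emph{seeds of amplitude $A$} are the vacuum $(0,0,s)$ if $A=0$, and for $A>0$ the plane waves
\begin{equation}\label{seed}
q_*=Ae^{i\vartheta-i(2A^2+s\beta/k_0)z},\qquad \rho_*=\frac{isq_*}{k_0},\qquad n_*=\frac{s\omega}{k_0},
\end{equation}
where $\vartheta\in\R$ and $k_0=\sqrt{\omega^2+A^2}$. A background with nonzero wave number reduces to this one by a Galilean transformation, which only shifts $\omega$. We write
\[
\Omega=\{\im\zeta>0\}\setminus i(0,A].
\]

\subsection{Conditions of localization}

Let $z_0\ne z_1$, let $\mathcal I$ be the closed interval between them, and consider a solution on the strip $\R\times\mathcal I$. Fix $A\ge0$. For $j=0,1$ let $q^j_\pm$ be constants of modulus $A$, and put $d_j(x)=|q(x,z_j)-q^j_\pm|$ for $\pm x>0$. The conditions are the following.

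\medskip
(i) The field $q$ is bounded on the strip.

(ii) If $A>0$, then $d_0(x)=O(e^{-\varepsilon|x|})$ for some $\varepsilon>0$. If $A=0$, the moments $\mu_l=\int|x|^ld_0\,dx$ are finite and satisfy Carleman's condition $\sum_{l\ge1}\mu_l^{-1/l}=\infty$. This includes exponential decay.

(iii) $\int(1+|x|)^p\,d_1(x)\,dx<\infty$.

\begin{theorem}\label{main}
For every input pulse $q(\cdot,z_0)$ satisfying (ii) there is an integer $p\ge0$, depending only on this pulse and on $\omega$, with the following property. Every solution with this input that satisfies (i) and (iii) is, on the whole strip, an $N$-fold transform (\ref{formula}) of a seed of amplitude $A$, with all $\zeta_j\in\Omega$.

Conversely, every such transform is bounded, and at each $z$ its field tends exponentially to constants of modulus $A$ as $x\to\pm\infty$.
\end{theorem}

The integer $p$ is defined after (\ref{f}) below. In particular, a bounded solution is exponentially localized at two distances if and only if it is given by (\ref{formula}), with such a seed and such points, between them.

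\begin{theorem}\label{sharp}
Let $h$ be concave and increasing on $[0,\infty)$, with $h(0)=0$ and $\int_1^\infty h(t)t^{-2}dt<\infty$. There is a bounded solution on $\R^2$ such that $|q(x,z)|\le C(z)e^{-h(|x|)}$ for every $z$, and which is not an $N$-fold transform of the vacuum on any strip.
\end{theorem}

If $d_0=O(\exp(-|x|/\log|x|))$, maximizing $|x|^{l+2}\exp(-|x|/\log|x|)$ over large $|x|$ gives $\mu_l^{1/l}=O(l\log l)$, so (ii) holds. For $\sigma>1$, Theorem \ref{sharp} applies to a function $h$ equal to $t/\log^\sigma t$ for large $t$. This gives the threshold stated in the abstract.

\subsection{Jost solutions at the two distances}

Let $k=\sqrt{\zeta^2+A^2}$, with $\im k>0$ in $\Omega$, and let $w=\zeta+k$. The Jost solutions of the $x$-equation at $z=z_j$ are defined by
\[
\begin{aligned}
\phi_j&=e^{-ikx}\big[(1,\,-i\overline{q^j_-}/w)^T+o(1)\big], && x\to-\infty,\\
\psi_j&=e^{ikx}\big[(-iq^j_+/w,\,1)^T+o(1)\big], && x\to+\infty,
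\end{aligned}
\]
the quotients being zero when $A=0$. The function $u=e^{ikx}\phi_j$ solves
\[
u(x)=u(-\infty)+\int_{-\infty}^xE(x-\xi)\,(Q(\xi)-Q_-)\,u(\xi)\,d\xi,
\]
where $Q_-$, $U_-$ are the limits of $Q$, $U$ at $-\infty$ and
\[
E(t)=\tfrac12(I+iU_-/k)+\tfrac12(I-iU_-/k)e^{2ikt}.
\]
There is a similar equation for $\psi_j$. The Neumann series gives the following facts (see \cite{APT,BK} for the general theory).

\medskip
(a) Let $d_j\in L^1$ and fix $x$. Then $\phi_j,\psi_j$ are holomorphic in $\Omega$, and continuous and nonzero up to its boundary. When $A>0$, the two sides of the slit are distinguished and its tip is excluded. As $\zeta\to\infty$, the matrix $(e^{ikx}\phi_j,e^{-ikx}\psi_j)$ tends to $I$. For real $\zeta$ we have $|\phi_j|^2=|\psi_j|^2=1+A^2/w^2$.

(b) Under (iii), $\phi_1$ and $\psi_1$ at $x=0$ are of class $C^p$ on a real interval $[\omega,\omega+\eta]$. Values at $\omega$ are taken from the right.

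(c) Under (ii) with $A=0$, the $l$-th derivatives of $\phi_0,\psi_0$ at $x=0$ with respect to real $\zeta$ are bounded by $2^le^{\mu_0}\mu_l$ for $l\ge1$.

(d) Under (ii) with $A>0$, $\phi_0$ and $\psi_0$ continue holomorphically, without zeros, to the part $\mathcal N=\{|\im k|<\varepsilon/4\}$ of the Riemann surface $k^2=\zeta^2+A^2$.

\medskip
For (b) and (c), observe that in the $\nu$-th term of the series the arguments of the kernels add up to $|\xi_\nu|$, where $\xi_\nu$ is the leftmost integration point. Each derivative therefore costs a factor $O(\nu+|\xi_\nu|)$, and at most $2|\xi_\nu|$ if $A=0$. For (d), $E$ is holomorphic on $\mathcal N$, including at $k=0$, and is locally uniformly $O((1+t)e^{\varepsilon t/2})$.

The set $\mathcal N$ is connected. In the coordinate $w$ we have
\[
2\im k=(|w|-A^2/|w|)\sin\arg w,
\]
so $\mathcal N$ meets each ray in an interval containing $|w|=A$.

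Put $a=\det(\phi_0,\psi_0)$ and, for real $\zeta=\lambda$,
\begin{equation}\label{f}
f_j(\lambda)=\det(\phi_j,\psi_j)\;\psi_j^\dagger\phi_j .
\end{equation}
These do not depend on $x$. \emph{If $f_0$ has a zero of finite order $m\ge0$ at $\lambda=\omega+0$, we take $p=\lceil m/2\rceil$. If it vanishes to infinite order, we take $p=0$.} From now on we assume (i)--(iii) with this $p$.

Let $\Psi(x,z,\zeta)$ be the fundamental solution of the Lax pair with $\Psi(0,z_0,\zeta)=I$. It is holomorphic for $\zeta\ne\omega$, and $\det\Psi=1$, $\Psi(\bar\zeta)^\dagger\Psi(\zeta)=I$. Put $T(\zeta)=\Psi(0,z_1,\zeta)$. We claim that at $x=0$
\begin{equation}\label{transport}
T\phi_0=c\,\phi_1,\qquad T\psi_0=c'\psi_1
\end{equation}
with nonzero scalars $c,c'$, both in $\Omega$ and for real $\zeta\neq\omega$. This is a form of the evolution law of Weyl functions \cite{Sa}.

To prove it, let $\zeta\in\Omega$ and $y=\Psi\phi_0(0,\zeta)$. The term $i\sigma_3(Q^2-Q_x)$ is anti-Hermitian, so (i) bounds $V+V^\dagger$ on the strip. Hence $|y(x,z_1)|\le C|y(x,z_0)|\to0$ as $x\to-\infty$. The constant Wronskian of $y(\cdot,z_1)$ and $\phi_1$ is therefore zero. The same argument applies to $\psi$, and the real case follows by continuity.

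For real $\lambda$ we have $T\in SU(2)$, so $|c|=|c'|=1$ by (a). Consequently
\begin{equation}\label{ff}
f_0(\lambda)=c(\lambda)^2f_1(\lambda).
\end{equation}

\subsection{The effect of the resonance}

We show that $f_0$ vanishes to infinite order at $\omega$.

Write $M(0,z)=G\sigma_3G^{-1}$ with $G(z)\in SU(2)$ smooth, and put $\kappa=\beta/(2(\lambda-\omega))$, $L=z_1-z_0$. The matrix $Y=G(z)^{-1}\Psi(0,z,\lambda)G(z_0)$ solves
\[
Y_z=(i\kappa\sigma_3+B)Y,\qquad B=G^{-1}WG-G^{-1}G_z .
\]
Here $B$ is traceless, anti-Hermitian, and smooth in $(z,\lambda)$ up to $\lambda=\omega$. Remove the diagonal part of $i\kappa\sigma_3+B$ by a diagonal unitary factor. The remaining coefficients are $e^{\mp2i\kappa z}$ times functions bounded in $C^1$. One integration by parts shows that their effect is $O(1/\kappa)$. We obtain the adiabatic formula
\[
T(\lambda)=G(z_1)\,e^{i(\kappa L+\theta_0)\sigma_3}\,G(z_0)^{-1}+o(1),\qquad\lambda\downarrow\omega,
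\]
with a real constant $\theta_0$.

Insert this in $T\phi_0=c\phi_1$ and look at a nonzero component of $G(z_0)^{-1}\phi_0(0,\omega)$. Since $\phi_0,\phi_1$ are continuous at $\omega$, it follows that
\[
c(\lambda)=c_0e^{\pm i\kappa L}+o(1),\qquad |c_0|=1,
\]
for one fixed sign.

Suppose that $f_0$ has a zero of finite order $m$. At the points $\lambda_j=\omega+\tau/j$, with $\tau=\beta|L|/\pi$, we have $2\kappa|L|=\pi j$. Equation (\ref{ff}) then gives
\[
f_1(\lambda_j)=C(-1)^jj^{-m}(1+o(1)),\qquad C\neq0 .
\]
Also $\lambda_{j+r}-\lambda_{j+l}=\tau(l-r)j^{-2}(1+o(1))$. So the divided difference of order $p$ is
\[
\sum_{r=0}^p\frac{f_1(\lambda_{j+r})}{\prod_{l\ne r}(\lambda_{j+r}-\lambda_{j+l})}
=\frac{2^pC}{\tau^p\,p!}\,(-1)^jj^{2p-m}(1+o(1)).
\]
Since $2p\ge m$, this has no finite limit as $j\to\infty$. But $f_1\in C^p$ by (b), so it must converge to $f_1^{(p)}(\omega)/p!$. This contradiction proves the claim.

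\subsection{A rational squared eigenfunction}

Let $F_j=(\phi_j,\psi_j)$ and define, at $x=0$,
\[
\Sigma_0(\zeta)=k\,F_0\sigma_3F_0^{-1}.
\]
This function is meromorphic in $\Omega$, its poles are zeros of $a$, and $\Sigma_0=\zeta(\sigma_3+o(1))$ at infinity. We first show that $\phi_0\perp\psi_0$ on the real axis, and that $\Sigma_0$ is rational with no poles on $\R\cup i[-A,A]$.

\emph{Case $A=0$.} If $d_0\equiv0$ there is nothing to prove. Otherwise the sequence $\mu_l$ is positive and log-convex, so the bounded functions whose $l$-th derivatives are $O(C^l\mu_l)$ form an algebra. By the Denjoy--Carleman theorem \cite[Theorem 19.11]{Ru}, Carleman's condition implies that a member of this algebra which vanishes to infinite order at a point is zero.

By (c), both $f_0$ and $\psi_0^\dagger\phi_0$ belong to the algebra. Hence $f_0\equiv0$. Since $a\to1$ at infinity, $\psi_0^\dagger\phi_0$ vanishes for large $\lambda$, and therefore everywhere. Nonzero orthogonal vectors are independent, so $a\ne0$ on $\R$. Thus $\Sigma_0$ is continuous up to $\R$ and Hermitian there.

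\emph{Case $A>0$.} By (d), $f_0$ is real-analytic on $[\omega,\omega+\eta]$, so it vanishes there. Since $a\not\equiv0$, so does $\psi_0^\dagger\phi_0$. For real $\lambda$ the vector $\psi_0(\lambda,k)^\perp$ is proportional to $\psi_0(\lambda,-k)$, as the asymptotics at $+\infty$ show. Hence $\det(\phi_0(\zeta,k),\psi_0(\zeta,-k))$ vanishes on an interval, and therefore on all of $\mathcal N$. So
\[
\phi_0(\zeta,k)=\chi_0(\zeta,k)\,\psi_0(\zeta,-k)
\]
with $\chi_0$ holomorphic and without zeros. In particular $\phi_0\perp\psi_0$ on $\R$.

Evaluating the Wronskian at $+\infty$ gives $a=2iq_+^0\chi_0k/A^2$. Therefore $k/a$, and with it $\Sigma_0$, is holomorphic on $\mathcal N$. The matrix $\Sigma_0$ has eigenvalue $k$ on $\psi_0(\zeta,-k)$ and eigenvalue $-k$ on $\psi_0(\zeta,k)$. This description is unchanged by $k\to-k$. Thus $\Sigma_0$ is a single-valued holomorphic function of $\zeta$ near $\R\cup i[-A,A]$, and it is Hermitian on $\R$.

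In both cases the reflection $\Sigma_0(\zeta)=\Sigma_0(\bar\zeta)^\dagger$ gives a meromorphic function of linear growth, that is, a rational function.

\medskip
Now put $\Sigma(x,z,\zeta)=\Psi\Sigma_0\Psi^{-1}$. It is traceless and satisfies
\begin{equation}\label{Sigma}
\Sigma_x=[U,\Sigma],\quad \Sigma_z=[V,\Sigma],\quad \Sigma^2=(\zeta^2+A^2)I,\quad \Sigma(\bar\zeta)^\dagger=\Sigma(\zeta).
\end{equation}
It might have essential singularities at $\omega$ and $\infty$. We show that it does not. Fix $x$.

Consider first the two ends. By (\ref{transport}), $\Sigma(x,z_j,\zeta)=kF_j\sigma_3F_j^{-1}$ in $\Omega$. Since $T$ is unitary on $\R\setminus\{\omega\}$, we have $\phi_1\perp\psi_1$ there, and by continuity also at $\omega\pm0$. So $F_1$ is invertible at $\omega\pm0$. By (a) and reflection, $\Sigma(x,z_j,\zeta)$ is bounded near $\omega$ and is $O(|\zeta|)$ at infinity, for $j=0,1$.

To pass to the interior we use a two-point estimate. Let $H(z)$ be smooth and Hermitian with eigenvalues $\pm1$, and let a traceless matrix $X$ solve $X_z=[\kappa H+B,X]$ on $\mathcal I$, now with $\kappa$ complex. There is a constant $C$, depending only on $H$, such that
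\begin{equation}\label{two}
\sup_{\mathcal I}\|X\|\le C\big(\|X(z_0)\|+\|X(z_1)\|\big)
\quad\text{if }\ |\re\kappa|\ge C(1+\sup_{\mathcal I}\|B\|).
\end{equation}
To see this, make a unitary change of basis so that $H=\sigma_3$. This adds a bounded term to $B$. The entries $X_{12}$ and $X_{21}$ then satisfy scalar equations with coefficients $2\kappa$ and $-2\kappa$. Integrate each of them from the end of $\mathcal I$ from which its homogeneous solution decays. This gives
\[
|X_{12}|+|X_{21}|\le\|X(z_0)\|+\|X(z_1)\|+\frac{C'(1+\sup\|B\|)}{|\re\kappa|}\sup\|X\| .
\]
Since $\det X$ is constant, we also have $|X_{11}|\le\|X(z_0)\|+|X_{12}X_{21}|^{1/2}$. For $|\re\kappa|$ as in (\ref{two}), the term containing $\sup\|X\|$ can be absorbed, which proves the estimate.

Near $\zeta=\omega$, take $\kappa=i\beta/(2(\zeta-\omega))$, $H=M$ and $B=W$. Where $|\re\kappa|$ is large, (\ref{two}) bounds $\Sigma$. Where it is not, $V+V^\dagger$ is bounded, and Gronwall's inequality bounds $\Sigma$. So the singularity at $\omega$ is removable.

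Near $\zeta=\infty$, take $\kappa=2i\zeta^2$, $H=\sigma_3$ and $B=O(|\zeta|)$. On the eight rays $\arg\zeta=\pi/8+j\pi/4$, estimate (\ref{two}) gives $\Sigma=O(|\zeta|)$. Between them Gronwall's inequality gives $\Sigma=O(e^{C|\zeta|^2})$. The sectors have opening $\pi/4<\pi/2$, so the Phragm\'en--Lindel\"of principle gives $\Sigma=O(|\zeta|)$ in all directions.

Thus $\Sigma$ is rational at every point of the strip and has the same poles as $\Sigma_0$. Its Laurent coefficients are smooth in $(x,z)$ by Cauchy's formula. By (\ref{Sigma}) the coefficient of $\zeta$ at infinity commutes with $\sigma_3$ and has square $I$. It is traceless, so by continuity
\begin{equation}\label{inf}
\Sigma=\zeta\sigma_3+O(1).
\end{equation}

\subsection{Reduction to the seed}

We now remove the poles one at a time, as in the factorization of rational loops \cite{TU}. Let $\Sigma$ have a pole of order $l$ at $\zeta_1\in\Omega$, with leading coefficient $K(x,z)$. Since $\Sigma^2$ is a polynomial, $K^2=0$. Also $K=\Psi(\zeta_1)K(0,z_0)\Psi(\zeta_1)^{-1}$, so the range of $K$ is spanned by a solution $y$ of the Lax pair at $\zeta_1$.

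Make the step (\ref{step}) with this $y$ and put $\tilde\Sigma=P_1\Sigma P_1^{-1}$. It satisfies (\ref{Sigma}) and (\ref{inf}) for the new solution.

In the basis $y,y^\perp$, the entry $\Sigma_{12}$ has a pole of order exactly $l$, and $\Sigma_{11}$ has one of order at most $l-1$. The identity
\[
\Sigma_{11}^2+\Sigma_{12}\Sigma_{21}=\zeta^2+A^2
\]
then gives $\Sigma_{21}=O(|\zeta-\zeta_1|^{2-l})$. Conjugation by $P_1$ multiplies $\Sigma_{12}$ by $(\zeta-\zeta_1)/(\zeta-\bar\zeta_1)$, divides $\Sigma_{21}$ by the same factor, and leaves $\Sigma_{11}$ unchanged. So the order of the pole drops at $\zeta_1$, and by symmetry at $\bar\zeta_1$. No other pole is affected.

After finitely many steps we reach a solution for which $\Sigma=\zeta\sigma_3+\Sigma^{(0)}(x,z)$. The terms linear in $\zeta$ in $\Sigma_x=[U,\Sigma]$ show that the off-diagonal part of $\Sigma^{(0)}$ is $iQ$. The relation $\Sigma^2=(\zeta^2+A^2)I$ shows that its diagonal part vanishes and that $|q|=A$. Hence $\Sigma=iU$, so $\Sigma_x=0$ and $q_x=0$.

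If $A=0$, then (\ref{sys}) gives $\rho=0$ and $n=\pm1$. If $A>0$, the residue of $\Sigma_z=[V,\Sigma]$ at $\omega$ gives $[M,\Sigma(\omega)]=0$. So $M=s\Sigma(\omega)/k_0$, and (\ref{sys}) gives (\ref{seed}). Inverting the steps proves the first part of Theorem \ref{main}.

For the converse, each step changes $|q|$ by at most $2\im\zeta_j$, so $q$ is bounded. Suppose that before a step $q(\cdot,z)$ tends exponentially to constants of modulus $A$. For $\zeta_j\in\Omega$, the limiting matrices $U_\pm(\zeta_j)$ have eigenvalues $ik$ and $-ik$, whose real parts differ. By Levinson's theorem \cite[Chapter 3]{CL}, the direction of every nonzero solution converges to an eigenvector as $x\to\pm\infty$. The rate is exponential because the perturbation is exponentially small.

Thus $\Pi$, $P_j$ and $\tilde q$ converge exponentially. In $\tilde UP_j=P_{j,x}+P_jU$ the derivative $P_{j,x}$ then has a limit, which must be zero. So $\det\tilde U_\pm=\det U_\pm$, that is, $|\tilde q_\pm|=A$. Induction completes the proof of Theorem \ref{main}. \hfill$\square$

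\subsection{Solutions beyond the threshold}

We prove Theorem \ref{sharp} by dressing the vacuum with radiation supported away from the resonance. Adding $\sqrt t$ to $h$, we may assume $h(t)\ge\sqrt t$. The function $h$ is subadditive, and $h(t)/t$ decreases to zero.

Let $\mathcal A$ be the Banach algebra of functions
\[
F(\lambda)=\int\hat F(t)e^{-2i\lambda t}dt,\qquad \|F\|=\int|\hat F(t)|e^{h(|t|)}dt<\infty .
\]
The Cauchy projections $C_+$ and $-C_-$ restrict $\hat F$ to $t<0$ and $t>0$ respectively, so they are bounded on $\mathcal A$. We use two classical results.

First, since $h(t)=o(t)$, an element of $\C\oplus\mathcal A$ with no zeros on $\R\cup\{\infty\}$ is invertible \cite{GRS}.

Second, by Ingham's theorem \cite{In}, the convergence of $\int_1^\infty h\,t^{-2}dt$ gives a nonzero function supported in $[-\frac14,\frac14]$ whose transform is $O(e^{-3h(|t|)})$. Taking its squared modulus, symmetrizing and normalizing, we obtain a smooth even function $b\ge0$ supported in this interval, with $\int b=1$ and $\hat b=O(e^{-2h(|t|)})$.

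Let $\mathbf 1$ be the indicator function of $[\omega+1,\omega+3]$, and put
\[
r(\lambda)=\varepsilon_0\,b(\lambda-\omega-2),\qquad \chi=b*\mathbf 1,\qquad
\ell=1+b*\big((\lambda-\omega-1)\mathbf 1\big),
\]
with $\varepsilon_0>0$ so small that $\|r\|<1/4$. On the support of $r$ we have $\chi=1$ and $\ell=\lambda-\omega$. Since $\ell\ge1$, it is invertible in $\C\oplus\mathcal A$. With $s=\pm1$, it follows that
\[
r_z=r\exp\Big[-iz\Big(4\lambda^2+\frac{s\beta}{\lambda-\omega}\Big)\Big]
=r\exp\big[-iz(4(\ell+\omega)^2+s\beta/\ell)\big]
\]
belongs to $\mathcal A$ for every $z$. From $r_z=\chi r_z$ we get the pointwise bound
\begin{equation}\label{rhat}
|\hat r_z(t)|\le C(z)e^{-h(|t|)} .
\end{equation}

Put $\varrho=r_ze^{2i\lambda x}$, and consider the Riemann--Hilbert problem
\[
g_+=g_-J\ \text{ on }\R,\qquad g(\infty)=I,\qquad
J=\begin{pmatrix}1+|r|^2&\bar\varrho\\ \varrho&1\end{pmatrix}.
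\]
Since $\sup\|J-I\|<1/2$, a Neumann series in $L^2$ gives a unique solution \cite{BC}. It is smooth in $(x,z)$, holomorphic off the support of $r$, and satisfies $g(\bar\zeta)^\dagger g(\zeta)=I$. The coefficient $g_1$, and $g(\zeta)$ for each non-real $\zeta$, are bounded uniformly in $(x,z)$.

The vacuum eigenfunction is $e^{-i\theta\sigma_3}$, where
\[
\theta=\zeta x-\Big(2\zeta^2+\frac{s\beta}{2(\zeta-\omega)}\Big)z .
\]
The jump of $ge^{-i\theta\sigma_3}$ does not depend on $(x,z)$, so $\tilde U$ and $\tilde V$ have no jump. By (\ref{dress}) we obtain a bounded solution on $\R^2$ with $q=2i(g_1)_{12}$.

To estimate $q$, put $\nu_1=(g_-)_{11}$ and $\nu_2=(g_+)_{12}$. The jump relation gives
\[
\nu_1=1+C_-(\varrho\nu_2),\qquad \nu_2=C_+(\bar\varrho\nu_1),\qquad
q=-\frac1\pi\int\bar\varrho\,\nu_1\,d\lambda .
\]
The transform of $\nu_1-1$ is supported in $t>0$ and that of $\nu_2$ in $t<0$. So these equations involve only the values $\hat\varrho(t)=\hat r_z(x+t)$ with $t\ge0$. Take $x$ so large that $\int_x^\infty|\hat r_z|\le1/2$. Iteration then gives $\|\widehat{\nu_1-1}\|_{L^1}\le1/3$, and by (\ref{rhat})
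\[
|q(x,z)|\le\tfrac43\sup_{t\ge x}|\hat r_z(t)|\le C(z)e^{-h(x)} .
\]

For $x\to-\infty$ we use the usual scalar conjugation
\[
D(\zeta)=\exp\Big(\frac1{2\pi i}\int\frac{\log(1+|r|^2)}{\lambda-\zeta}\,d\lambda\Big).
\]
Its boundary values lie in $\C\oplus\mathcal A$, and $|D_+D_-|=1$. The matrix $\sigma_1gD^{-\sigma_3}\sigma_1$ solves a problem of the same form, with $x$ replaced by $-x$ and $r_z$ by $D_+D_-\bar r_z$. It gives the same $|q|$. The new coefficient is in $\mathcal A$ and has the same support, so it obeys (\ref{rhat}). This proves the decay at $-\infty$.

Finally, for $\im\zeta>0$ the two columns of $ge^{-i\theta\sigma_3}$ decay at $-\infty$ and $+\infty$ respectively. Such solutions are unique up to scalar factors. Since $g_+^\dagger g_+=J$, their boundary values are not orthogonal where $r\ne0$. For a transform of the vacuum, the decaying solutions are the columns of $Pe^{-i\theta\sigma_3}$, and these are orthogonal at every real $\zeta\neq\omega$. So the solution is not such a transform, and Theorem \ref{sharp} is proved. \hfill$\square$

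\section{Conclusion}

The Darboux--B\"acklund formula (\ref{formula}), with repeated eigenvalues allowed, describes every bounded solution of the NLS--Maxwell--Bloch system between any two distances at which it is exponentially localized, on a zero or plane-wave background. If an exponentially localized input is not an $N$-soliton, then in any bounded solution its moment of order $\lceil m/2\rceil$ is infinite at every other distance. On the zero background the rigidity persists for quasi-analytic decay and fails beyond it.

The same proofs apply to the sharp-line Maxwell--Bloch equations. One deletes $W$ from (\ref{lax}), and the corresponding terms from the phases of the seed and of $r_z$. The estimate at $\zeta=\infty$ is then immediate, because $V$ is bounded there.

Nothing is claimed outside the strip between the two distances. Rogue waves, whose tails are algebraic, and media with a broadened line are not covered.

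\end{document}
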